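\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gvs}{\textsc{General Volume Selection}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\en}{en}
\DeclareMathOperator{\unc}{unc}
\DeclareMathOperator{\ctx}{ctx}
\DeclareMathOperator{\slot}{slot}

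\title{Maximum Volume Subset Selection for General Boxes:\\ Greedy Is Optimal in 3 Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that we are given $n$ axis-parallel boxes in $\RR^d$ and want to keep $k$ of them, covering as much volume as possible. The greedy algorithm achieves the ratio $1-1/e$. Approximation schemes are known for boxes anchored at the origin and for fat boxes. For arbitrary boxes, an approximation scheme had not been ruled out in any fixed dimension. Assuming that 3-SAT cannot be solved in time $2^{N^{o(1)}}$, which follows from the Exponential Time Hypothesis, we show that:
\begin{itemize}
\item In every dimension $d\ge3$, no algorithm running in polynomial or quasi-polynomial time achieves the ratio $1-1/e+\eps$, for any $\eps>0$. Thus greedy is optimal.
\item This holds even if all boxes have the same volume and $k$ of them tile a cube. On such instances, for every constant $\beta$, it is hard to cover more than a $1-e^{-\beta}+\eps$ fraction of the cube with $\beta k$ boxes.
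\end{itemize}
\end{abstract}

\section{Introduction}

A \emph{box} in $\RR^d$ is a product of $d$ intervals. This paper deals with the problem \gvs: given a set $\cB$ of $n$ boxes and an integer $k$, find a subset attaining
\[
\max_{S\subseteq\cB,\ |S|\le k}\ \vol\Big(\bigcup_{R\in S}R\Big),
\]
where $\vol$ is the Lebesgue measure. The dimension $d$ is a constant.

\paragraph*{Motivation}
If all boxes are anchored at the origin, this is the hypervolume subset selection problem of multicriteria optimization. Bringmann, Cabello and Emmerich~\cite{BCE} proved that the anchored problem is NP-hard in 3 dimensions and has an efficient polynomial-time approximation scheme (EPTAS) in every fixed dimension. They proposed the version with arbitrary boxes as an optimization counterpart of Klee's measure problem, and expected it to be much harder.

The problem is also a basic geometric case of maximum coverage. For general set systems the greedy algorithm has ratio $1-1/e$~\cite{NWF}, and no polynomial-time algorithm does better unless $\mathrm{P}=\mathrm{NP}$~\cite{Feige}. Boxes of fixed dimension under the Lebesgue measure are a very restricted set system, so one may hope to beat greedy, or even to find a polynomial-time approximation scheme (PTAS).

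\smallskip
We show that, from 3 dimensions on, the geometry does not improve the approximation ratio at all. Section~\ref{sec:results} has the precise statements.

\subsection{Further Related Work}

\paragraph*{Geometric Maximum Coverage}
In the discrete version of the problem, the input also contains a finite point set, and one counts covered points. This version has a PTAS for objects such as disks in the plane~\cite{CDRS}, and it is APX-hard for rectangles~\cite{BKL}. Bhore, Chan and Manurangsi~\cite{BCM} proved that the ratio $1-1/e+\eps$ is hard to achieve for boxes whose dimension depends on $\eps$. Hardness of the discrete version does not transfer to volume, because the reduction is free to choose the points.

\paragraph*{Known Results for Volume Selection}
The closest earlier work is also~\cite{BCM}. It gives an EPTAS for fat convex objects, and a ratio better than $1-1/e$ for homothets of a constant number of convex objects, both in any fixed dimension. For boxes it proves APX-hardness when $d$ is part of the input. In 3 dimensions it conditionally excludes approximation schemes with running time $n^{2^{O(1/\eps^{0.99})}}$. This leaves room for a PTAS in every fixed dimension.

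\paragraph*{Probabilistically Checkable Proofs}
Our reduction does not invoke the PCP theorem, but it borrows ideas from that area. We use the test for quadratic equations of~\cite{ALMSS} and proof composition~\cite{AS}, iterated about $\log\log N$ times as in~\cite{DHK}. Games with independent questions were studied by Aaronson, Impagliazzo and Moshkovitz~\cite{AIM}. Our composition step adapts the row-and-column test for interleaved codes~\cite{Ligero,BCG}, and its analysis proves a crude form of mutual correlated agreement~\cite{WHIR}. Amplifying a gap by substituting an instance into itself is classical for independent sets~\cite{GJ}. Our analysis of the substitution uses the weak regularity lemma of Frieze and Kannan~\cite{FK} and the discrepancy method of Babai, Nisan and Szegedy~\cite{BNS}. We prove the versions of these tools that we need.

\subsection{Our Results}
\label{sec:results}

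Our main result is the following reduction.

\begin{theorem}\label{thm:main}
Given a 3-CNF formula $\varphi$ of size $N$, we can compute deterministically, in time $2^{N^{O(1/\log\log N)}}$, an integer $k$ and a set of boxes in $[0,1]^3$, each of volume $1/k$, such that:
\begin{enumerate}
\item If $\varphi$ is satisfiable, then $k$ of the boxes tile $[0,1]^3$.
\item If $\varphi$ is unsatisfiable, then for every $\beta>0$, any set of at most $\beta k$ of the boxes covers volume at most $1-e^{-\beta}+(\log N)^{-1/4}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $d\ge3$ and $\eps>0$. If \gvs\ in $\RR^d$ has a $(1-1/e+\eps)$-approximation in quasi-polynomial time, then 3-SAT can be solved in time $2^{N^{O(1/\log\log N)}}$, and in particular the Exponential Time Hypothesis~\cite{IP} fails.
\end{corollary}
\begin{proof}
Multiply the boxes of Theorem~\ref{thm:main} by $[0,1]^{d-3}$, run the approximation algorithm, and compute the volume that its output covers. For large $N$, this volume is at least $1-1/e+\eps$ if and only if $\varphi$ is satisfiable. A quasi-polynomial in $2^{N^{O(1/\log\log N)}}$ is again of this form.
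\end{proof}

Under the same assumption, Theorem~\ref{thm:main} has no planar analogue. If $k$ rectangles of area $1/k$ tile the unit square, Mitchell's constant-factor approximation for independent sets of rectangles~\cite{Mitchell} finds $ck$ interior-disjoint ones, for a constant $c>0$. They cover area $c>1-e^{-c}$, which separates the two cases.

The difficulty in proving Theorem~\ref{thm:main} is that volume cannot be concentrated on chosen points. When two long, thin boxes cross, they share a negligible part of their volume. Crossings matter only when they are very numerous, so the constraints they express are dense, and dense constraint problems tend to be easy to approximate~\cite{AIM}. We proceed in three steps.

First, we encode $\varphi$ by $O(\log\log N)$ layers of dense constraints, which we call a prefix game (Section~\ref{sec:games}). Next, we draw this game with boxes in 3 dimensions (Section~\ref{sec:tiling}). The boxes either contain a tiling or miss being one by a fraction $\gamma=(\log\log N)^{-O(1)}$. Finally, we substitute this instance into itself somewhat more than $1/\gamma$ times, which drives the gap to $1-1/e$ (Section~\ref{sec:amplify}). The size grows doubly exponentially with the number of substitutions, so an initial gap of $1/\log N$ would be useless. This is why the first step is needed.

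\section{Preliminaries}

Logarithms are to base 2. We assume that $N$ is sufficiently large and put $L=\lceil\log\log N\rceil$. For a function $f$ on a finite set, $\Ex f$ is its average and $\|f\|^2=\Ex f^2$.

Let $Q$ be a power of two, $[Q]=\{0,\dots,Q-1\}$, and $\Omega_t=([Q]^t)^3$. Reading strings as base-$Q$ expansions, we identify $\Omega_t$ with the unit cube, divided into $Q^{3t}$ small cubes. A \emph{prefix box} $R$ is the set of points whose three coordinates start with three given strings. The lengths $(e_1(R),e_2(R),e_3(R))$ of these strings form the \emph{type} of $R$, and their sum is its \emph{level}. A box of level $\sigma$ has volume $Q^{-\sigma}$.

A \emph{family} is a set of prefix boxes of the same level. A family is \emph{tileable} if some of its boxes partition $\Omega_t$. It is \emph{$\gamma$-inexact} if, for every subfamily $S$, at least a $\gamma$ fraction of the points do not lie in exactly one box of $S$.

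\begin{lemma}\label{lem:cross}
A point of $\Omega_t$ lies in at most $(t+1)^2$ boxes of a family. If two boxes $R\ne R'$ of a family intersect, then $e_h(R')<e_h(R)$ for some $h$.
\end{lemma}
\begin{proof}
Different boxes through one point have different types, and all types have the same sum.
\end{proof}

A \emph{$b$-hash} on $\FF_2^m$ is a $b\times m$ matrix $G$ over $\FF_2$, determined by a uniformly random bit string called the \emph{seed}, such that $\Pr[Gw=0]\le2^{1-b}$ for every $w\ne0$.

\begin{lemma}[cf.~\cite{AGHP}]\label{lem:hash}
There is an explicit $b$-hash on $\FF_2^m$ with seeds of $2(b+\lceil\log m\rceil)$ bits.
\end{lemma}
\begin{proof}
The seed is a pair $(\alpha,\alpha')$ in the field with $2^{b+\lceil\log m\rceil}$ elements, and $Gw$ consists of the first $b$ bits of $\alpha'\sum_iw_i\alpha^{i-1}$. For $w\neq0$ the sum vanishes with probability at most $2^{-b}$. If it does not vanish, $Gw$ is uniform.
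\end{proof}

\begin{lemma}\label{lem:list}
Consider a set of functions on a finite domain, any two of which agree on at most a $\rho$ fraction of the domain. If $\eta^2\ge2\rho$, then any function agrees with at most $2/\eta$ of them on at least an $\eta$ fraction of the domain.
\end{lemma}
\begin{proof}
Otherwise take $j=\lfloor2/\eta\rfloor+1$ of them. By inclusion-exclusion on the agreement sets, $1\ge j\eta-\binom j2\rho\ge j\eta/2>1$.
\end{proof}

\section{Prefix Games}
\label{sec:games}

In this section we turn $\varphi$ into a game whose players see only prefixes of two random strings. This is the kind of information that a box has about its points.

A \emph{prefix game} with $\ell$ rounds has questions $x=(x_1,\dots,x_\ell)$ and $y=(y_1,\dots,y_\ell)$. The \emph{digits} $x_j,y_j$ are independent, uniformly random bit strings of prescribed lengths. The game has a list of \emph{tables}. Each table has a \emph{length} $m_i$ and a \emph{depth} $e_i\in\{0,\dots,\ell\}$, and it is either a \emph{column table} or a \emph{row table}. A \emph{strategy} assigns to each table a function with values in $\FF_2^{m_i}$:
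\begin{itemize}
\item for a column table, a function of $x$ and $y_1,\dots,y_{e_i}$;
\item for a row table, a function of $y$ and $x_1,\dots,x_{e_i}$.
\end{itemize}
For each pair $(x,y)$, the game specifies a system of affine equations over $\FF_2$ in the values of the tables. One table, of length 24, is called the \emph{product table}. A strategy \emph{wins} at $(x,y)$ if its values satisfy the system and the value of the product table has the form $(p,q,pq^{\mathsf T})$ with $p,q\in\FF_2^4$. We write $\val(\cG)$ for the largest winning probability in the game $\cG$. The \emph{length} of $\cG$ is $\sum_im_i$.

\begin{proposition}\label{prop:game}
From $\varphi$ we can compute, in time $2^{N^{O(1/L)}}$, a prefix game $\cG$ with $O(L)$ rounds, length $L^{O(1)}$, and digits of $N^{O(1/L)}$ bits. If $\varphi$ is satisfiable, then $\val(\cG)=1$. Otherwise $\val(\cG)\le1/2$.
\end{proposition}

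\subsection{The Initial Game}

\begin{lemma}\label{lem:initial}
There is a prefix game with one round, two tables, length $O(N^2)$ and digits of $O(\log N)$ bits that has value $1$ if $\varphi$ is satisfiable, and value at most $1/4$ otherwise.
\end{lemma}
\begin{proof}
With one extra variable per clause, write $\varphi$ as a system of quadratic equations over $\FF_2$ in a vector $z$ of $O(N)$ variables. These are affine equations in the matrix $Z=zz^{\mathsf T}$, whose diagonal is $z$.

The digit $x_1$ is empty, and $y_1$ consists of seeds for two independent $4$-hashes $G,G'$. There is a column table of depth $0$, whose value is a matrix $Z$; let $z$ be its diagonal. The product table is a row table of depth $0$ with value $(p,q,P)$. The system consists of the affine equations for $Z$, together with
\[
p=Gz,\qquad q=G'z,\qquad P=GZG'^{\mathsf T}.
\]
A satisfying assignment gives a strategy that always wins. Suppose that $\varphi$ is unsatisfiable. The matrix $Z$ does not depend on $y$. Either it violates its equations, or $Z-zz^{\mathsf T}\ne0$. In the second case winning requires $G(Z-zz^{\mathsf T})G'^{\mathsf T}=0$, which has probability at most $1/8+1/8$.
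\end{proof}

\subsection{Shortening the Tables}

The next lemma replaces every column table by a short hash of its value, at the cost of one round and two new tables.

\begin{lemma}\label{lem:step}
Let $\cG$ be a prefix game with $\ell$ rounds and $r$ tables, whose column tables have total length $m$ and whose row tables have total length $m^*$. Let $K\ge1$ and $b\ge24$ be integers, and let $\tau=2^{(1-b)/5}$. There is a prefix game $\cG'$ with $\ell+1$ rounds and $r+2$ tables such that:
\begin{enumerate}
\item[(a)] Its column tables have total length at most $5r4^bK^3$, and its row tables have total length $m^*+b\lceil m/K\rceil$.
\item[(b)] The two new digits have $O(4^bK^2+rb+r\log(m+m^*))$ bits.
\item[(c)] If $\val(\cG)=1$, then $\val(\cG')=1$.
\item[(d)] $\val(\cG')\le\val(\cG)+6r\tau$.
\end{enumerate}
The same holds with rows and columns exchanged.
\end{lemma}

\begin{proof}
Write the system of $\cG$ at $(x,y)$ as $Aw+A'v=c$. Here $w\in\FF_2^m$ concatenates the values $w_i$ of the column tables, and $v$ concatenates those of the row tables. By Gaussian elimination and padding, we may assume that there are exactly $m+m^*+1$ equations. Let $m'=\lceil m/K\rceil$. We view $w$, padded with zeros, as a $K\times m'$ matrix $W$. Conversely, every such matrix defines a vector $w$ by dropping the padding.

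\emph{The new digits.} The digit $y'=y_{\ell+1}$ is the seed of a $b$-hash $F$ on $\FF_2^K$. Let $Y\le4^{b+1}K^2$ be the number of such seeds. The digit $x'=x_{\ell+1}$ consists of independent seeds for
\begin{itemize}
\item a $b$-hash $G_0$ on $\FF_2^{m+m^*+1}$;
\item a $b$-hash $G_i$ on $\FF_2^{m_i}$ for each column table with $m_i>b$, which we call \emph{long};
\item a $(Y+b)$-hash $H$ on $\FF_2^{m'}$.
\end{itemize}
For column tables that are not long, $G_i$ is the identity. The product table is never long.

Consider the linear map $\phi(w)=((G_iw_i)_i,\,G_0Aw)$. It has at most $(r+1)b$ output bits. Each of them is a sum of $K$ inner products, one for each row of $W$, of that row with some vector in $\FF_2^{m'}$. Let $M$ be the matrix whose columns are all these vectors and all rows of $H$. Padding with zero columns, we let $M$ have $(r+1)bK+Y+b$ columns. There is a linear map $\pi$ such that
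\[
\pi(WM)=\phi(w)\qquad\text{for all }W.
\]
Note that $M$ and $\pi$ depend only on $x$, $y$ and $x'$.

\emph{The new game.} All old tables keep their side and depth. Thus old column tables now also see $x'$, and old row tables also see $y'$. Long tables get length $b$. We denote the values of the old column tables in $\cG'$ by $a_i$. We add a row table $U$ and a column table $V$, both of depth $\ell$, whose values are matrices of the shapes of $FW$ and $WM$, respectively. The equations of $\cG'$ are
\begin{align}
FV&=UM,\label{eq:fold}\\
\pi(V)&=\big((a_i)_i,\ G_0(c-A'v)\big).\label{eq:open}
\end{align}
The column tables have total length at most $rb+K((r+1)bK+Y+b)\le5r4^bK^3$. The rest of (a) and (b) is immediate. For (c), take a strategy that always wins $\cG$ and set $a_i=G_iw_i$, $U=FW$ and $V=WM$.

\emph{Decoding a strategy.} For (d), fix a strategy for $\cG'$ and let $\rho=\tau^5=2^{1-b}$. Consider a long table $i$ and fix $x$ and $y_1,\dots,y_{e_i}$, so that $a_i$ is a function of $x'$. Let
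\[
\cL_i=\{u\in\FF_2^{m_i}\mid \Pr_{x'}[G_iu=a_i]\ge\tau^2\}.
\]
Since $\tau\le1/2$, Lemma~\ref{lem:list} gives $|\cL_i|\le2/\tau^2$. For each $x'$, let $\hat w_i$ be the first $u\in\cL_i$ with $G_iu=a_i$, or $0$ if there is none. For the other column tables let $\hat w_i=a_i$. For each fixed $(x',y')$, the functions $\hat w_i$ and the old row tables form a strategy for $\cG$, the \emph{decoded} strategy.

From now on fix $(x,y)$. We show that, with probability at least $1-6r\tau$ over $(x',y')$, a win in $\cG'$ implies that the decoded strategy wins $\cG$ at $(x,y)$. Averaging over $(x,y)$ then proves (d). Now $F$, $U$ and $v$ are functions of $y'$ alone, while $M$, $V$ and the $a_i$ are functions of $x'$ alone. Let
\[
\cL=\{W\mid\Pr_{y'}[FW=U]\ge\tau\}.
\]
By Lemma~\ref{lem:list}, $|\cL|\le2/\tau$. Call a set $S$ of seeds $y'$ \emph{consistent} if a single matrix $W$ satisfies $FW=U$ for all $y'\in S$. Let $S(x')$ be the set of seeds $y'$ for which \eqref{eq:fold} holds. We exclude five events.

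\begin{enumerate}
\item \emph{The set $S(x')$ is inconsistent.} For each inconsistent set $S$, linear algebra gives row vectors $p_{y'}$ with $\sum_{y'\in S}p_{y'}F(y')=0$ and $q_S:=\sum_{y'\in S}p_{y'}U(y')\ne0$. They do not depend on $x'$. If $S=S(x')$, then \eqref{eq:fold} gives $q_SM=0$, and so $Hq_S^{\mathsf T}=0$. A union bound over all $S$ bounds the probability by $2^Y\cdot2^{1-Y-b}=\rho$.
\item \emph{We have $y'\in S(x')$ and $|S(x')|<\tau Y$.} This has probability at most $\tau$.
\item \emph{Some $W\in\cL$ has $Aw+A'v\ne c$ but $G_0(Aw+A'v-c)=0$.} Since $\cL$ and $v$ do not depend on $x'$, this has probability at most $2\rho/\tau$.
\item \emph{Some $W\in\cL$ and some long table $i$ have $w_i\notin\cL_i$ but $G_iw_i=a_i$.} This has probability at most $(2/\tau)\,r\tau^2=2r\tau$.
\item \emph{Two elements of some $\cL_i$ have the same image under $G_i$.} This has probability at most $\frac r2(2/\tau^2)^2\rho=2r\tau$.
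\end{enumerate}
These probabilities sum to at most $6r\tau$. Suppose that none of the events occurs and that the strategy wins $\cG'$. By the first two, some $W\in\cL$ satisfies $FW=U$ on $S(x')$, and $|S(x')|\ge\tau Y$. Hence $F(V-WM)=0$ for more than a $\rho$ fraction of all seeds, which forces $V=WM$. Now \eqref{eq:open} says that $G_iw_i=a_i$ for all $i$ and that $G_0(Aw+A'v-c)=0$. By the third event $Aw+A'v=c$, and by the last two $w_i=\hat w_i$ for all $i$. The product table is unchanged, so the decoded strategy wins.
\end{proof}

\subsection{The Iteration}

\begin{proof}[Proof of Proposition~\ref{prop:game}]
Start with the game of Lemma~\ref{lem:initial}. A \emph{phase} applies Lemma~\ref{lem:step} to the columns and then to the rows, with the same $K$. We will use at most $12L$ phases, so there are never more than $r=48L+2$ tables. Choose $b=O(\log L)$ with $b\ge24$ and $24L\cdot6r\tau\le1/4$. Then the value of the final game is as claimed.

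Let $P=10r4^b+3b^2=L^{O(1)}$. While the current length $s$ exceeds $(2P)^8$, run a phase with
\[
K=\min\{\lceil N^{1/L}\rceil,\ \lfloor s^{1/4}\rfloor\}.
\]
After the first half of the phase, the row tables have total length at most $2bs$. Since $K^3\le s/K$, the length after the phase is at most
\[
10r4^bK^3+b\lceil2bs/K\rceil\le Ps/K.
\]
If $K=\lceil N^{1/L}\rceil$, this is at most $s/N^{1/(2L)}$. Otherwise $K\ge s^{1/4}/2\ge Ps^{1/8}$, and it is at most $s^{7/8}$. The initial length is at most $N^3$, so there are at most $6L$ phases of each kind. The final length is at most $(2P)^8=L^{O(1)}$.

By Lemma~\ref{lem:step}(b), all digits have $N^{O(1/L)}$ bits. So there are $2^{N^{O(1/L)}}$ pairs $(x,y)$, and their systems can be computed within the stated time.
\end{proof}

\section{Tilings in 3 Dimensions}
\label{sec:tiling}

We now realize the game with boxes.

\begin{proposition}\label{prop:tiling}
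There are parameters $t_0=O(L)$, $\gamma=L^{-O(1)}$ and $Q_0=2^{N^{O(1/L)}}$ with the following property. For every power of two $Q\ge Q_0$ we can compute from $\varphi$, in time $Q^{O(t_0)}$, a family $\cH$ of level $t_0$ in $\Omega_{t_0}$ that is tileable if $\varphi$ is satisfiable, and $\gamma$-inexact otherwise.
\end{proposition}

Let $\cG$ be the game of Proposition~\ref{prop:game}, with $\ell$ rounds and length $s$. The winning condition at $(x,y)$ is computed by a circuit of $O(s^2)$ NOR gates on the $s$ \emph{table bits}. We express it by clauses $(u,v,w)$, each requiring that three literals or constants are not all equal. A gate $g=\mathrm{NOR}(a,a')$ becomes the clauses $(a,a',g)$, $(a,g,1)$ and $(a',g,1)$, and the output $g$ gets the clause $(g,0,0)$. This gives a formula $\Phi_{x,y}$. An assignment to the table bits wins at $(x,y)$ if and only if it extends to a satisfying assignment of $\Phi_{x,y}$.

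Let $\Lambda$ be the set of all literals, including the constants $0$ and $1$, and let $\bar u$ denote the negation of $u$. By adding unused variables, we may assume that $\Lambda$ is the same for all $(x,y)$ and that $|\Lambda|=O(s^2)$ is a power of two.

\subsection{Lines in a Grid}

Our gadget is based on the familiar tiling of a $2\times2\times2$ cube by three rods and two unit cubes. We work in the grid $\Lambda^3$ with its axis-parallel lines. An \emph{orientation} is a triple of maps $\alpha_1,\alpha_2,\alpha_3\colon\Lambda\to\{0,1\}$, each sending the two constants to themselves. It \emph{allows}
\begin{align*}
\text{the line }(*,v,w)&\quad\text{if }\alpha_2(v)=0\text{ and }\alpha_3(w)=1,\\
\text{the line }(u,*,w)&\quad\text{if }\alpha_3(w)=0\text{ and }\alpha_1(u)=1,\\
\text{the line }(u,v,*)&\quad\text{if }\alpha_1(u)=0\text{ and }\alpha_2(v)=1.
\end{align*}
A point $(u,v,w)$ lies on exactly one allowed line if $\alpha_1(u),\alpha_2(v),\alpha_3(w)$ are not all equal, and on none otherwise. A line is \emph{admissible} if some orientation allows it.

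The \emph{required points} for $(x,y)$ are the clauses of $\Phi_{x,y}$, together with
\[
(c,u,\bar u),\quad(\bar u,c,u),\quad(u,\bar u,c)\qquad\text{for all }u\in\Lambda\text{ and }c\in\{0,1\}.
\]
We regard a truth assignment $\alpha$ as the orientation $(\alpha,\alpha,\alpha)$. If $\alpha$ satisfies $\Phi_{x,y}$, then its allowed lines are disjoint and cover all required points. The converse also holds.

\begin{lemma}\label{lem:lines}
Let $S$ be a set of pairwise disjoint admissible lines that covers all required points. Then there is a satisfying assignment $\alpha$ of $\Phi_{x,y}$ such that a line through a required point belongs to $S$ if and only if $\alpha$ allows it.
\end{lemma}
\begin{proof}
Each line of $S$ prescribes two values of an orientation, in accordance with the constants. Two lines that prescribe different values to, say, $\alpha_3(w)$ have the forms $(*,v,w)$ and $(u,*,w)$, and so they meet. Hence a single orientation allows all lines of $S$. At each required point $(u,v,w)$, the values $\alpha_1(u),\alpha_2(v),\alpha_3(w)$ are then not all equal.

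The two points $(c,u,\bar u)$ give $\alpha_2(u)\ne\alpha_3(\bar u)$. Similarly, $\alpha_3(u)\ne\alpha_1(\bar u)$ and $\alpha_1(u)\ne\alpha_2(\bar u)$ for all $u$. Chaining these relations, we obtain
\[
\alpha_1(u)=1-\alpha_2(\bar u)=\alpha_3(u)=1-\alpha_1(\bar u)=\alpha_2(u).
\]
So the orientation is a truth assignment, and it satisfies all clauses. The only allowed line through a required point is the line of $S$ that covers it.
\end{proof}

\subsection{The Box Set}

For the moment we let digits range over different sets. A point has first coordinate $(x_1,\dots,x_\ell,u)$, second coordinate $(y_1,\dots,y_\ell,v)$ and third coordinate $w$, where $u,v,w\in\Lambda$. Fixing $(x,y)$ gives a \emph{cell}, which is a copy of $\Lambda^3$.

In each cell we take as boxes all admissible lines and all single points that are not required. We then merge some lines across cells into \emph{wires}:
\begin{itemize}
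\item Let $z$ be a bit of a row table of depth $e$. We merge the lines $(*,\bar z,z)$ of all cells with the same $y$ and $x_1,\dots,x_e$. The result is the box with prefixes $(x_1,\dots,x_e)$, $(y,\bar z)$ and $z$.
\item Let $z$ be a bit of a column table of depth $e$. We merge the lines $(z,*,\bar z)$ of all cells with the same $x$ and $y_1,\dots,y_e$. The result is the box with prefixes $(x,z)$, $(y_1,\dots,y_e)$ and $\bar z$.
\end{itemize}
Let $\cH_0$ be the resulting set of boxes. There is one wire for each table bit and each argument of its table. Thus sets of wires correspond to strategies, a bit being $1$ when its wire is in the set. Each merged line passes through a required point, and an assignment $\alpha$ allows it if and only if $\alpha(z)=1$.

\begin{lemma}\label{lem:H0}
If $\val(\cG)=1$, then some boxes of $\cH_0$ partition the space. If $\val(\cG)\le1/2$, then for every $S\subseteq\cH_0$, at least a fraction $\gamma=1/(2|\Lambda|^3)$ of the points do not lie in exactly one box of $S$.
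\end{lemma}
\begin{proof}
Take a strategy that always wins. In each cell, extend its bits to a satisfying assignment and select the allowed lines. All cells that share a wire agree on whether to select it. The points left uncovered are not required, so we can add them as single boxes.

For the second claim, consider the strategy given by the wires in $S$. Suppose that every point of the cell $(x,y)$ lies in exactly one box of $S$. Then Lemma~\ref{lem:lines} gives a satisfying assignment of $\Phi_{x,y}$ that agrees with the strategy on all table bits, so the strategy wins at $(x,y)$. Hence at least half of the cells contain a point that is not covered exactly once.
\end{proof}

\subsection{Equal Volumes}

\begin{proof}[Proof of Proposition~\ref{prop:tiling}]
Let $t_0=2\ell+3$, and let $Q_0$ be large enough that every digit above fits into $\log Q_0$ bits. In $\Omega_{t_0}$, we store the original digits in the leading bits of the first $\ell+1$ digits of the first two coordinates and of the first digit of the third. All other bits are \emph{padding}.

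Each box of $\cH_0$ specifies at most $t_0$ digits, and it specifies all $\ell+1$ digits of its first or its second coordinate. Lengthen the prefix in that coordinate until $t_0$ digits are specified in total. Then make one copy of the box for every way to fill the padding bits of the specified digits. The copies of all boxes form a family $\cH$ of level $t_0$.

If we fix all padding bits, the remaining points form a copy of the original space. Exactly one copy of each box of $\cH_0$ meets these points, and its trace on them is that box. Thus both claims of Lemma~\ref{lem:H0} carry over to $\cH$.
\end{proof}

\section{Amplifying the Gap}
\label{sec:amplify}

In this section we substitute $\cH$ into itself. The danger is that the contents of overlapping boxes can adapt to each other, so that the losses of the different levels need not add up. We control this by making each box blind to one coordinate of the contents of every box that it crosses, and by mixing $\cH$ pseudorandomly with two trivial families.

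For the analysis we allow boxes to be translucent. A \emph{weighting} of a family $\cA$ is a map $\theta\colon\cA\to[0,1]$. Its \emph{mass}, \emph{energy} and \emph{uncovered volume} are
\[
\mass(\theta)=\sum_R\theta_R\vol(R),\qquad
\en(\theta)=\sum_R\theta_R^2\vol(R),\qquad
\unc(\theta)=\Ex_p\prod_{R\ni p}(1-\theta_R).
\]
Weightings of small energy cover no more than a random selection would.

\begin{lemma}\label{lem:poisson}
Every weighting satisfies $\unc(\theta)\ge e^{-\mass(\theta)}-\en(\theta)/2$.
\end{lemma}
\begin{proof}
For $z\in[0,1]$ we have $0\le e^{-z}-(1-z)\le z^2/2$. Replacing the factors one at a time gives $\prod_{R\ni p}(1-\theta_R)\ge\exp(-\sum_{R\ni p}\theta_R)-\frac12\sum_{R\ni p}\theta_R^2$. Average over $p$ and apply Jensen's inequality.
\end{proof}

\subsection{The Base Family}

Let $t=t_0+1$. Write a point of $\Omega_t$ as $(c,p)$, where $c=(c_1,c_2,c_3)$ consists of the three first digits and $p\in\Omega_{t_0}$. Fixing $c$ gives a \emph{compartment}. Identify $[Q]$ with the field $\FF_Q$, and let $\chi(c)$ be the image of $c_1c_2c_3$ under a fixed surjective $\FF_2$-linear map $\FF_Q\to\FF_2^2$. The \emph{base family} $\cB$ has in compartment $c$
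\begin{itemize}
\item all boxes of type $(t_0,0,0)$, if $\chi(c)=(0,0)$;
\item all boxes of type $(0,t_0,0)$, if $\chi(c)=(0,1)$;
\item a copy of $\cH$, otherwise.
\end{itemize}
Here types are relative to the compartment. All boxes of $\cB$ have level $t_0+3$. If $\cH$ is tileable, then so is $\cB$.

A \emph{cylinder product} on a product of three sets is a function $u_1u_2u_3$, where each $u_h$ takes values in $[0,1]$ and does not depend on the $h$-th coordinate. Cylinder products are closed under multiplication. If the $u_h$ take values in $\{0,1\}$, the support is a \emph{cylinder intersection}. The next two lemmas are standard.

\begin{lemma}[cf.~\cite{BNS}]\label{lem:disc}
For every cylinder product $u$ on $\FF_Q^3$ and every $a\in\FF_2^2$,
\[
\big|\Ex_c\big[(\mathbf 1_{\chi(c)=a}-\tfrac14)\,u(c)\big]\big|\le(2/Q)^{1/8}.
\]
\end{lemma}
\begin{proof}
The function $\mathbf 1_{\chi(c)=a}-\frac14$ is a sum of three terms $\pm\frac14\psi(c_1c_2c_3)$, where $\psi$ is a nontrivial additive character of $\FF_Q$. Three applications of the Cauchy--Schwarz inequality eliminate $u_1,u_2,u_3$ in turn and give
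\[
\big|\Ex_c[\psi(c_1c_2c_3)u(c)]\big|^8\le\Ex_{c,c'}\,\psi\big((c_1+c_1')(c_2+c_2')(c_3+c_3')\big)=\Pr[(c_2+c_2')(c_3+c_3')=0]\le2/Q.\qedhere
\]
\end{proof}

\begin{lemma}[cf.~\cite{FK}]\label{lem:reg}
For $f\colon\Omega_t\to[0,1]$ and $0<\delta<1$, there is a partition $\cP$ of $\Omega_t$ into at most $8^{1/\delta^2}$ cylinder intersections such that $g=\Ex[f\mid\cP]$ satisfies $|\Ex[(f-g)u]|\le\delta$ for every cylinder product $u$.
\end{lemma}
\begin{proof}
Start with the trivial partition. If some $u=u_1u_2u_3$ violates the inequality, then by multilinearity we may take the $u_h$ to be $\{0,1\}$-valued. Split every part according to the values of $u_1,u_2,u_3$. The new conditional expectation $g'$ satisfies
\[
\|g'\|^2-\|g\|^2=\|g'-g\|^2\ge\big(\Ex[(g'-g)u]\big)^2=\big(\Ex[(f-g)u]\big)^2>\delta^2.
\]
This can happen at most $1/\delta^2$ times.
\end{proof}

\subsection{Smoothing}

The next lemma is the core of the amplification. Given a weighting of $\cB$, it finds a function that no cylinder product can tell from the covered fraction, and that has noticeably less energy or less mass. Put $\kappa=\gamma/200$.

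\begin{lemma}\label{lem:smooth}
Suppose that $\cH$ is $\gamma$-inexact, $0<\delta<1$ and $\log Q\ge100/\delta^2$. Let $\theta$ be a weighting of $\cB$, and let $f(z)=1-\prod_{B\ni z}(1-\theta_B)$ for $z\in\Omega_t$. There is a function $g\colon\Omega_t\to[0,1]$ such that:
\begin{enumerate}
\item[(a)] $|\Ex[(f-g)u]|\le\delta$ for every cylinder product $u$;
\item[(b)] $\Ex g\le\mass(\theta)$;
\item[(c)] $(1+\kappa)\|g\|^2+3\,\Ex g\le\en(\theta)+3\mass(\theta)+\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $g$ and $\cP$ from Lemma~\ref{lem:reg}, so that (a) holds. Define the \emph{overlap} $o(z)=\sum_{B\ni z}\theta_B-f(z)\ge0$, and let
\[
\omega=\Ex o,\qquad\xi=\|f-g\|^2,\qquad\Delta=64^{1/\delta^2}(2/Q)^{1/8}.
\]
The bound on $Q$ gives $3\Delta\le\delta$. Also $\Ex g=\Ex f=\mass(\theta)-\omega$, which proves (b). We prove (c) in five steps.

\emph{Step 1: Overlap at a point.} Let $\theta_1\ge\theta_2\ge\cdots$ be the weights of the boxes containing a given point, followed by zeros. Put $f_i=1-\prod_{j\le i}(1-\theta_j)$ and $d_i=f_i-f_{i-1}=\theta_i(1-f_{i-1})\le\theta_i$. Then $o=\sum_i\theta_if_{i-1}$, and therefore
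\begin{align}
o&\ge\theta_1\theta_2,\label{eq:o1}\\
f^2&=\sum_{i\ge1}(2f_{i-1}d_i+d_i^2)\le2o+\sum_i\theta_i^2,\label{eq:o2}\\
(f-\theta_1)^2&=\sum_{i\ge2}d_i\big(2(f_{i-1}-\theta_1)+d_i\big)\le2o.\label{eq:o3}
\end{align}
The last inequality uses $d_i\le\theta_1$.

\emph{Step 2: The function $g$ does not detect $\chi$.} Write $f_c,g_c,o_c$ for the restrictions to compartment $c$. For $p,p'\in\Omega_{t_0}$, the function $c\mapsto g_c(p)g_c(p')$ is a sum of at most $|\cP|^2$ cylinder products on $\FF_Q^3$. Let $q(h)$ be the average of $h(p)h(p')$ over any fixed distribution of pairs $(p,p')$. Lemma~\ref{lem:disc} gives, for every $a\in\FF_2^2$,
\begin{equation}\label{eq:blind}
\tfrac14\Ex_c\,q(g_c)-\Delta\ \le\ \Ex_c\big[\mathbf 1_{\chi(c)=a}\,q(g_c)\big]\ \le\ \tfrac14\Ex_c\,q(g_c)+\Delta.
\end{equation}
For a function $h$ on $\Omega_{t_0}$, let $\bar h$ be its mean, and let $E_ih$ be its conditional expectation given the $i$-th coordinate. Each of $\|h\|^2$, $\|E_1h\|^2$, $\|E_2h\|^2$ and $\bar h^2$ is such a form $q(h)$.

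\emph{Step 3: The function $g$ is nearly constant on compartments.} Let
\[
V(h)=\|h-\bar h\|^2,\qquad V_i(h)=\|h-E_ih\|^2=\|h\|^2-\|E_ih\|^2.
\]
Since $E_1h-\bar h$ and $E_2h-\bar h$ are orthogonal, $V(h)\le V_1(h)+V_2(h)$. If $\chi(c)=(0,0)$, then $f_c$ depends only on the first coordinate, so $V_1(g_c)\le\|f_c-g_c\|^2$. If $\chi(c)=(0,1)$, the same holds for $V_2$. By \eqref{eq:blind}, $\frac14\Ex_c[V_1(g_c)+V_2(g_c)]\le\xi+4\Delta$, and hence
\begin{equation}\label{eq:var}
\Ex_cV(g_c)\le4\xi+16\Delta.
\end{equation}

\emph{Step 4: Constants are expensive for $\cH$.} Consider a compartment $c$ that holds a copy of $\cH$. Let $\mu=\bar g_c$, and let $S$ be the set of its boxes of weight at least $\mu/2$. At a point lying in two boxes of $S$, \eqref{eq:o1} gives $\mu^2\le4o$. At a point lying in none, \eqref{eq:o3} gives $\mu/2\le\mu-\theta_1\le|\mu-f|+\sqrt{2o}$. In both cases $\mu^2\le8(f-\mu)^2+16o$. Such points form at least a $\gamma$ fraction of the compartment, so
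\[
\gamma\,\bar g_c^{\,2}\le8\|f_c-\bar g_c\|^2+16\,\bar o_c\le16\big(\|f_c-g_c\|^2+V(g_c)+\bar o_c\big).
\]
Two of the four values of $\chi$ give such compartments. By \eqref{eq:blind} and \eqref{eq:var},
\[
\Ex_c\,\bar g_c^{\,2}\le\frac{32}\gamma(5\xi+16\Delta+\omega)+4\Delta.
\]

\emph{Step 5: Summing up.} We have $\|g\|^2=\Ex_c\bar g_c^{\,2}+\Ex_cV(g_c)\le(164\xi+32\omega+532\Delta)/\gamma$, and so
\[
\kappa\|g\|^2\le\xi+\omega+\delta.
\]
As $g$ is an orthogonal projection of $f$, inequality \eqref{eq:o2} gives $\|g\|^2+\xi=\|f\|^2\le\en(\theta)+2\omega$. Adding the two inequalities yields $(1+\kappa)\|g\|^2\le\en(\theta)+3\omega+\delta$. This is (c), since $\omega=\mass(\theta)-\Ex g$.
\end{proof}

\subsection{Substitution}

Let $\cA$ be a family in $\Omega_T$. We define a family $\cA\circ\cB$ in $\Omega_{T'}$, where $T'+1=(T+1)(t+1)$. Split the $h$-th coordinate of a point of $\Omega_{T'}$ as
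\[
w^h_0\ a^h_1\ w^h_1\ a^h_2\ \cdots\ a^h_T\ w^h_T,
\]
where each $a^h_i$ is one digit and each \emph{block} $w^h_i$ has $t$ digits. A point is thus a pair $(a,w)$, with $a\in\Omega_T$ and $w$ the tuple of all blocks. For $R\in\cA$ of type $(e_1,e_2,e_3)$, define its \emph{context} and its \emph{slot} by
\[
\ctx_R(w)=(w^h_i)_{h\in\{1,2,3\},\ i<e_h},\qquad\slot_R(w)=(w^1_{e_1},w^2_{e_2},w^3_{e_3})\in\Omega_t.
\]
For every $R\in\cA$, every value $C$ of its context, and every $B\in\cB$, the family $\cA\circ\cB$ contains
\[
[R,C,B]=\{(a,w)\mid a\in R,\ \ctx_R(w)=C,\ \slot_R(w)\in B\}.
\]
This is a prefix box of type $((t+1)e_h(R)+e_h(B))_{h=1,2,3}$, and it determines the triple $(R,C,B)$. All these boxes have the same level. If $\cA$ and $\cB$ are tileable, then so is $\cA\circ\cB$: take the boxes $[R,C,B]$ with $R$ and $B$ in the two tilings and $C$ arbitrary.

Write $\Psi(\theta)=\en(\theta)+3\mass(\theta)$.

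\begin{lemma}\label{lem:peel}
Make the assumptions of Lemma~\ref{lem:smooth} on $\cH$, $\delta$ and $Q$, and let $D\ge(T+1)^2$. For every weighting $\theta$ of $\cA\circ\cB$ there is a random weighting $\theta'$ of $\cA$ such that:
\begin{enumerate}
\item[(a)] $\Ex\unc(\theta')\le\unc(\theta)+D\delta$;
\item[(b)] $\Ex\mass(\theta')\le\mass(\theta)$;
\item[(c)] $\Ex\Psi(\theta')+\kappa\,\Ex\en(\theta')\le\Psi(\theta)+D\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $R$ and $C$, the map $\theta^{R,C}\colon B\mapsto\theta_{[R,C,B]}$ is a weighting of $\cB$. Let $f_{R,C}$ and $g_{R,C}$ be the functions of Lemma~\ref{lem:smooth} for it. Put
\[
f_R(w)=f_{R,\ctx_R(w)}(\slot_R(w)),\qquad g_R(w)=g_{R,\ctx_R(w)}(\slot_R(w)).
\]
We choose $w$ uniformly at random and set $\theta'_R=g_R(w)$.

We have $\mass(\theta)=\sum_R\vol(R)\,\Ex_C\mass(\theta^{R,C})$, and likewise for the energy. Also $\sum_R\vol(R)\le D$ by Lemma~\ref{lem:cross}. So (b) and (c) follow by averaging parts (b) and (c) of Lemma~\ref{lem:smooth} over $C$ and summing over $R$ with weights $\vol(R)$.

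For (a), note that
\[
\unc(\theta)=\Ex_a\Ex_w\prod_{R\ni a}(1-f_R(w)),\qquad\Ex\unc(\theta')=\Ex_a\Ex_w\prod_{R\ni a}(1-g_R(w)).
\]
Fix $a$, and replace $f_R$ by $g_R$ for one box $R\ni a$ at a time. When it is the turn of $R$, fix all blocks outside its slot; this fixes its context. Let $R'\ne R$ be another box containing $a$. By Lemma~\ref{lem:cross}, $e_h(R')<e_h(R)$ for some $h$. The functions $f_{R'}$ and $g_{R'}$ depend on a block $w^h_i$ only if $i\le e_h(R')$, so they do not depend on the $h$-th coordinate of the slot of $R$. Hence the product of all factors other than that of $R$ is a cylinder product on this slot. By Lemma~\ref{lem:smooth}(a), the replacement changes the expectation by at most $\delta$. There are at most $D$ replacements.
\end{proof}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t_0$, $\gamma$ and $Q_0$ from Proposition~\ref{prop:tiling}, and recall that $t=t_0+1$ and $\kappa=\gamma/200$. Set
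\[
\eps=(\log N)^{-1/4},\qquad J=\Big\lceil\frac8{\kappa\eps^2}\Big\rceil,\qquad D=(t+1)^{2J},\qquad\delta=\frac\eps{2JD}.
\]
Let $Q\ge Q_0$ be the smallest power of two with $\log Q\ge100/\delta^2$, and construct $\cH$ and $\cB$. Let $\cI_0$ consist of the only box of $\Omega_0$, and let $\cI_{j+1}=\cI_j\circ\cB$. The family $\cI_j$ lives in $\Omega_{T_j}$, where $T_j+1=(t+1)^j$. We output $\cI_J$ and the number $k$ such that its boxes have volume $1/k$.

\emph{Running time.} We have $J=\sqrt{\log N}\cdot L^{O(1)}$ and $t=O(L)$. Hence $D$, $T_J$ and $1/\delta$ are at most $N^{1/L}$, and $\log Q=N^{O(1/L)}$. The construction takes time $Q^{O(T_J)}=2^{N^{O(1/L)}}$.

\emph{Satisfiable formulas.} The family $\cH$ is tileable. Hence so are $\cB$ and $\cI_J$, and a tiling has exactly $k$ boxes.

\emph{Unsatisfiable formulas.} The family $\cH$ is $\gamma$-inexact. Let $S\subseteq\cI_J$ have at most $\beta k$ boxes. We must show that $S$ leaves volume at least $e^{-\beta}-\eps$ uncovered. This is trivial if $\beta>1/\eps$, so assume that $\beta\le1/\eps$.

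Let $\theta_J$ be the indicator function of $S$. Then $\mass(\theta_J)\le\beta$ and $\Psi(\theta_J)\le4\beta$. Applying Lemma~\ref{lem:peel} repeatedly, we obtain random weightings $\theta_{J-1},\dots,\theta_0$ of $\cI_{J-1},\dots,\cI_0$. By parts (a) and (b), and since $JD\delta=\eps/2$, every $j$ satisfies
\[
\Ex\unc(\theta_j)\le\unc(\theta_J)+\eps/2,\qquad\Ex\mass(\theta_j)\le\beta.
\]
Summing part (c) over the $J$ applications gives
\[
\kappa\sum_{j<J}\Ex\en(\theta_j)\le4\beta+\eps/2\le5/\eps.
\]
So some $j$ has $\Ex\en(\theta_j)\le5/(\kappa J\eps)\le\eps$. For this $j$, Lemma~\ref{lem:poisson} and Jensen's inequality give $\Ex\unc(\theta_j)\ge e^{-\beta}-\eps/2$. We conclude that $\unc(\theta_J)\ge e^{-\beta}-\eps$.
\end{proof}

\section{Conclusions}

We determined the best approximation ratio for \gvs\ in every fixed dimension $d\ge3$, assuming that 3-SAT has no $2^{N^{o(1)}}$-time algorithm. It is $1-1/e$, the same as for arbitrary set systems. Thus the approximation schemes for anchored boxes~\cite{BCE} and for fat objects~\cite{BCM} do not extend to general boxes, even when all boxes have the same volume.

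Our reduction is not polynomial, because each substitution multiplies the number of digits. We do not know whether the same threshold follows from $\mathrm P\ne\mathrm{NP}$.

The planar case also remains open. Sections~\ref{sec:games} and~\ref{sec:amplify} do not rely on the third dimension in an essential way, but the gadget of Section~\ref{sec:tiling} does, and we saw that instances with a perfect tiling are easier in the plane. It would be interesting to know whether rectangles admit a PTAS, or at least a ratio better than $1-1/e$.

\begin{thebibliography}{99}
\small
\bibitem{AIM} S.~Aaronson, R.~Impagliazzo, and D.~Moshkovitz. AM with multiple Merlins. In \emph{Proc.\ CCC}, 2014.
\bibitem{AGHP} N.~Alon, O.~Goldreich, J.~H{\aa}stad, and R.~Peralta. Simple constructions of almost $k$-wise independent random variables. \emph{Random Struct.\ Algorithms}, 3(3), 1992.
\bibitem{Ligero} S.~Ames, C.~Hazay, Y.~Ishai, and M.~Venkitasubramaniam. Ligero: Lightweight sublinear arguments without a trusted setup. In \emph{Proc.\ CCS}, 2017.
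\bibitem{WHIR} G.~Arnon, A.~Chiesa, G.~Fenzi, and E.~Yogev. WHIR: Reed--Solomon proximity testing with super-fast verification. In \emph{Proc.\ EUROCRYPT}, 2025.
\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J.~ACM}, 45(3), 1998.
\bibitem{AS} S.~Arora and S.~Safra. Probabilistic checking of proofs: A new characterization of NP. \emph{J.~ACM}, 45(1), 1998.
\bibitem{BNS} L.~Babai, N.~Nisan, and M.~Szegedy. Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs. \emph{J.~Comput.\ Syst.\ Sci.}, 45(2), 1992.
\bibitem{BKL} A.~Badanidiyuru, R.~Kleinberg, and H.~Lee. Approximating low-dimensional coverage problems. In \emph{Proc.\ SoCG}, 2012.
\bibitem{BCM} S.~Bhore, T.~M. Chan, and P.~Manurangsi. Approximation algorithms for geometric maximum coverage. arXiv:2607.29160, 2026.
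\bibitem{BCG} J.~Bootle, A.~Chiesa, and J.~Groth. Linear-time arguments with sublinear verification from tensor codes. In \emph{Proc.\ TCC}, 2020.
\bibitem{BCE} K.~Bringmann, S.~Cabello, and M.~T.~M. Emmerich. Maximum volume subset selection for anchored boxes. In \emph{Proc.\ SoCG}, 2017. arXiv:1803.00849.
\bibitem{CDRS} S.~Chaplick, M.~De, A.~Ravsky, and J.~Spoerhase. Approximation schemes for geometric coverage problems. In \emph{Proc.\ ESA}, 2018.
\bibitem{DHK} I.~Dinur, P.~Harsha, and G.~Kindler. Polynomially low error PCPs with polyloglog $n$ queries via modular composition. In \emph{Proc.\ STOC}, 2015.
\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J.~ACM}, 45(4), 1998.
\bibitem{FK} A.~Frieze and R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica}, 19(2), 1999.
\bibitem{GJ} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
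\bibitem{IP} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{J.~Comput.\ Syst.\ Sci.}, 62(2), 2001.
\bibitem{Mitchell} J.~S.~B. Mitchell. Approximating maximum independent set for rectangles in the plane. In \emph{Proc.\ FOCS}, 2021.
\bibitem{NWF} G.~L. Nemhauser, L.~A. Wolsey, and M.~L. Fisher. An analysis of approximations for maximizing submodular set functions---I. \emph{Math.\ Program.}, 14, 1978.
\end{thebibliography}

\end{document}
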